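\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\title{Double twisted bialgebras, operads and terminal objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem*{notation}{Notations}
\newtheorem{example}{Example}[section]

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\kk}{\Bbbk}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\calcomp}{\mathcal{C}omp}
\newcommand{\calgr}{\mathcal{G}r'}
\newcommand{\caltop}{\mathcal{T}op}
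\newcommand{\comp}{\mathbf{Comp}}
\newcommand{\com}{\mathbf{Com}}
\newcommand{\lie}{\mathbf{Lie}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Endo}{\mathrm{End}}
\newcommand{\chara}{\mathrm{Char}}

\begin{document}

\maketitle

\begin{abstract}
Foissy proved that set compositions form the terminal connected double twisted bialgebra. We determine the whole category: over any field, connected double twisted bialgebras are dual to operads indexed by set partitions and equipped with a morphism from the Lie operad. Set compositions correspond to the Lie operad itself, which gives back the terminal property. In characteristic zero, the second coproduct is always of contraction-extraction type.

We then remove the connectedness hypothesis. The classification extends to all double twisted Hopf algebras, relative to their component of degree zero. For arbitrary double twisted bialgebras, we construct the cofree object over any commutative double bialgebra, and deduce an explicit terminal object.
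\end{abstract}

\tableofcontents

\section*{Introduction}

A twisted bialgebra $(\calP,m,\Delta)$ is a bialgebra in the category of linear species \cite{AM10}. It is called \emph{double} when each component $\calP[A]$ carries a second coproduct $\delta$ cointeracting with $\Delta$, and \emph{connected} when $\calP[\emptyset]$ is one-dimensional. These objects were introduced by Foissy \cite{F19}, together with the examples $\calgr$ of graphs, $\caltop$ of finite topologies and $\calcomp$ of set compositions. His main theorem \cite[Theorem 4.11]{F19}, stated in characteristic zero, says that a connected double twisted bialgebra $\calP$ has exactly one double morphism to $\calcomp$, and that the characters of $\calP$ act on it to give all the twisted bialgebra morphisms from $\calP$ to $\calcomp$.

This describes the morphisms to one object of the category. Our aim is to describe all the objects and all the morphisms, and then to drop the connectedness. We work in any characteristic.\\

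Two lines of work are close to ours. The first one produces examples: cointeracting bialgebras are built from operads in \cite{F17}, double twisted bialgebras are built from contraction-extraction coproducts in \cite{F23}, and those with a combinatorial basis are studied in \cite{F26a}. To our knowledge, no converse to the constructions of \cite{F17,F23} was known. The second one concerns non connected objects outside the setting of species: the terminal double bialgebra is found in \cite{F26b}, and the terminal graded double bialgebra in \cite{F26c}, the latter over an algebraically closed field of characteristic zero.\\

After reminders in the first section, we introduce in the second one \emph{partitioned operads}. Such an operad has a space of operations $\calO(X)$ for each partition $X$ of a finite set; the inputs are the blocks of $X$ and the output is their union. A \emph{bracket} on $\calO$ is a morphism from the Lie operad to $\calO$. The third section contains our main result (Theorem \ref{main}):

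\begin{quote}\itshape
Over any field, the category of connected double twisted bialgebras is anti-equivalent to the category of linearly compact partitioned operads with a bracket.
\end{quote}
The operad of $\calP$ consists of all the multilinear operations on the Lie algebra of primitive elements of $\calP^*$ which commute with the action dual to $\delta$. No finiteness condition is needed. The fourth section gives applications, and the following dictionary:
\[\begin{array}{|c|c|c|}
\hline \calP&\mbox{basis of }\calO(X)&\mbox{bracket}\\
\hline \calcomp&\mbox{a basis of }\lie(X)&\mbox{the Lie bracket}\\
\calgr&\mbox{connected graphs on }X&0\\
\caltop&\mbox{connected posets on }X&(S<T)-(T<S)\\
\mbox{rooted forests}&\mbox{rooted trees on }X&\mbox{the pre-Lie commutator}\\
\hline\end{array}\]
The terminal property of $\calcomp$ now says that $\lie$ is initial among operads with a bracket. Any other operad with a bracket gives a universal property in the same way (Corollary \ref{universal}). In characteristic zero, we also obtain that $\delta$ is always a contraction-extraction coproduct (Corollary \ref{normal}).\\

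The last two sections deal with non connected objects. In the fifth one, we classify the double twisted bialgebras whose component $\calP[\emptyset]$ is any given double Hopf algebra $R$: they correspond to partitioned operads with a bracket and a suitable action of $R$ (Theorem \ref{hopf}). In the sixth one, no antipode is assumed. For any commutative double bialgebra $R$, we define a double twisted bialgebra by
\[\calcomp_R[A]=\bigoplus_{(A_1,\ldots,A_r)\in\comp[A]}R^{\otimes(r+1)},\]
and we prove the following (Theorems \ref{adjoint} and \ref{terminal}):

\begin{quote}\itshape
For any double twisted bialgebra $\calP$, every double morphism $\calP[\emptyset]\longrightarrow R$ extends uniquely to a double morphism $\calP\longrightarrow\calcomp_R$. If $\bfE$ is the algebra of eventually quasi-polynomial sequences, both assertions of Foissy's theorem hold for $\calcomp_\bfE$, with no hypothesis on $\calP$ or on the field.
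\end{quote}
The case $R=\K$ is the terminal property of \cite{F19}, and the case $R=\bfE$ is the twisted counterpart of \cite{F26c}. We do not classify the possible components $\calP[\emptyset]$, nor the objects without an antipode.\\

Several of our tools are known for $\calcomp^*$, which is the Solomon-Tits algebra. It is realized by endomorphisms of a free twisted algebra in \cite{PS}, its idempotents are studied in \cite{Schocker}, and Aguiar and Mahajan identify it with the incidence algebra of the Lie operad \cite{AM17}. They also consider operads indexed by the flats of an arrangement \cite{AM20}. When $\delta$ is forgotten, the relevant structure theorem is Stover's twisted Cartier-Milnor-Moore theorem \cite{Stover}. The fifth section follows the pattern of Radford's biproduct \cite{Radford}, and the sixth one extends the Tits product of set decompositions \cite{AM13}.

\begin{notation}\begin{itemize}
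\item $\K$ is a field of any characteristic.
\item If $A$ is a finite set, $\comp[A]$ is the set of its set compositions and $\Pi[A]$ is the set of its partitions.
\item We write $Y\leq X$ if every block of $Y$ is contained in a member of $X$. If $B$ is a union of blocks of $Y$, these blocks form a partition $Y_{|B}$ of $B$.
\item If $A$ is totally ordered, the \emph{standard order} of the blocks of a partition of $A$ is the order of their minima.
\end{itemize}\end{notation}

\section{Double twisted bialgebras and their duals}

\subsection{Reminders}

We denote by $\boxtimes$ the Hadamard product of species and by $\com$ its unit, so that $\com[A]=\K$ for all $A$.

\begin{defi}[\cite{F19}]
A double twisted bialgebra is a twisted bialgebra $(\calP,m,\Delta)$, of unit $1_\calP$ and counit $\varepsilon$, with two morphisms of twisted algebras $\delta:\calP\longrightarrow\calP\boxtimes\calP$ and $\varepsilon':\calP\longrightarrow\com$, such that each $(\calP[A],\delta_A,\varepsilon'_A)$ is a coalgebra and
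\begin{align*}
(\Delta_{S,T}\otimes\id)\circ\delta_{S\sqcup T}&=m_{1,3,24}\circ(\delta_S\otimes\delta_T)\circ\Delta_{S,T},&
(\varepsilon\otimes\id)\circ\delta_\emptyset(x)&=\varepsilon(x)1_\calP,
\end{align*}
where $m_{1,3,24}(a\otimes b\otimes c\otimes d)=a\otimes c\otimes bd$. A double morphism is a morphism of twisted bialgebras which preserves $\delta$ and $\varepsilon'$.
\end{defi}

The same axioms for a single vector space define \emph{double bialgebras}; $\calP[\emptyset]$ is one. A double bialgebra is a \emph{double Hopf algebra} if $\Delta$ has an antipode.

The space $\calcomp[A]$ has basis $\comp[A]$. Its product is the quasi-shuffle, $\Delta$ is the deconcatenation, and $\varepsilon'$ is $1$ on compositions with at most one block and $0$ on the others. Its coproduct $\delta$ is that of \cite[Corollary 4.6]{F19}; a construction over any field is the case $R=\K$ of Section \ref{sectcomp}.

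\subsection{Duality}

Duality is an anti-equivalence from vector spaces to linearly compact vector spaces with continuous linear maps. Tensor products of linearly compact spaces will always be completed: $V^*\otimes W^*$ means $(V\otimes W)^*$. Identities between continuous maps can be checked on pure tensors, as these span a dense subspace. In finite dimension the topology can be ignored.

Let $\calP$ be a double twisted bialgebra and $\calH=\calP^*$. We denote by $*$, $\star$ and $D$ the transposes of $\Delta$, $\delta$ and $m$. We put $1_A=\varepsilon'_A$ and use Sweedler's notation $D_{S,T}(z)=z_S\otimes z_T$. The axioms become:
\begin{itemize}
\item[(H1)] $(\calH,*,D)$ is a twisted bialgebra, of unit $\varepsilon$ and counit $z\mapsto z(1_\calP)$.
\item[(H2)] $(\calH[A],\star,1_A)$ is an associative algebra, naturally in $A$. The maps $D_{S,T}$ and the counit are morphisms of unitary algebras for $\star$.
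\item[(H3)] $(x*y)\star z=(x\star z_S)*(y\star z_T)$ for $x\in\calH[S]$, $y\in\calH[T]$, $z\in\calH[S\sqcup T]$, and $\varepsilon\star z=z(1_\calP)\varepsilon$ for $z\in\calH[\emptyset]$.
\end{itemize}
We call such an $\calH$ a \emph{dual double bialgebra}.

\begin{lemma}[{\cite[Proposition 4.4]{F19}}]
If $\calH$ is connected, then $D$ is cocommutative.
\end{lemma}

\begin{proof}
By connectedness, $D_{T,S}(x*y)=y\otimes x$ for $x\in\calH[S]$ and $y\in\calH[T]$. Applying $D_{T,S}$ to $(1_S*1_T)\star z=z_S*z_T$, we find $D_{T,S}(z)=z_T\otimes z_S$.
\end{proof}

In this case, each $X\in\Pi[A]$ defines an iterated coproduct $D_X:\calH[A]\longrightarrow\bigotimes_{B\in X}\calH[B]$.

\section{Partitioned operads}

\subsection{Definition}

\begin{defi}
A partitioned operad $\calO$ consists of the following data, natural with respect to bijections of nonempty finite sets $A$:
\begin{itemize}
\item a linearly compact space $\calO(X)$ for each $X\in\Pi[A]$, and an element $i_A\in\calO(\{A\})$;
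\item for $Y\leq X$ in $\Pi[A]$, a continuous composition $\calO(X)\otimes\bigotimes_{B\in X}\calO(Y_{|B})\longrightarrow\calO(Y)$.
\end{itemize}
The composition is associative and unitary, in the following sense. We put
\begin{align*}
\calO(X,Y)&=\bigotimes_{B\in X}\calO(Y_{|B}),&
I_\calO[A]&=\bigoplus_{Y\leq X\in\Pi[A]}\calO(X,Y),&
i_X&=\bigotimes_{B\in X}i_B.
\end{align*}
The product of $a\in\calO(X,Y)$ and $b\in\calO(Y',Z)$ is their blockwise composition in $\calO(X,Z)$ if $Y=Y'$, and is zero otherwise. We require that this product is associative and that $i_Xa=a=ai_Y$.
\end{defi}

We call $I_\calO[A]$ the \emph{incidence algebra}, with $I_\calO[\emptyset]=\K$. Its unit is $\sum_Xi_X$. The preduals $\calC(X)$ of the spaces $\calO(X)$ form a partitioned cooperad in ordinary vector spaces. An ordinary operad with finite-dimensional components gives a partitioned operad: $\calO(X)$ is its space of operations with inputs indexed by the set $X$.

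Let $A=S\sqcup T$ and $p_{S,T}=\sum_{X\leq\{S,T\}}i_X$. By definition,
\begin{align}
I_\calO[S]\otimes I_\calO[T]&=p_{S,T}I_\calO[A],& p_{S,T}\,a&=p_{S,T}\,a\,p_{S,T}\quad\mbox{for all }a\in I_\calO[A].\label{eqp}
\end{align}
So $a\mapsto p_{S,T}a$ is a surjective morphism of unitary algebras onto $I_\calO[S]\otimes I_\calO[T]$. Through it, the tensor product of a right $I_\calO[S]$-module and a right $I_\calO[T]$-module is a right $I_\calO[A]$-module. The same holds for any number of factors.

\begin{defi}
A bracket on $\calO$ is a natural family of elements $\beta_{S,T}\in\calO(\{S,T\})$ such that $\beta_{T,S}=-\beta_{S,T}$ and
\[\beta_{S\sqcup T,U}(\beta_{S,T}\otimes i_U)+\beta_{T\sqcup U,S}(\beta_{T,U}\otimes i_S)+\beta_{U\sqcup S,T}(\beta_{U,S}\otimes i_T)=0.\]
\end{defi}

The space $\lie(X)$ is spanned by the bracket monomials in which each block of $X$ occurs once, modulo antisymmetry and the Jacobi relation. Hence a bracket on $\calO$ is the same thing as a morphism $\lie\longrightarrow\calO$.

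\subsection{From operads to double twisted bialgebras}

Let $W$ be the free twisted algebra with one letter $t_B$ for each nonempty finite set $B$. The words $t_{B_1}\ldots t_{B_k}$, with $(B_1,\ldots,B_k)\in\comp[A]$, form a basis of $W[A]$. We denote the concatenation by $\mu$, and by $d$ the coproduct for which the letters are primitive. Then $W$ is a connected cocommutative twisted bialgebra.

The space $W[A]$ is a right $I_\lie[A]$-module. An element $\bigotimes_Bu_B\in\lie(X,Y)$ acts on a word whose letters are the blocks of $X$ by replacing each $t_B$ by $u_B$, expanded in commutators; it acts by zero on the other words. The maps $\mu_{S,T}$ are clearly $I_\lie[S\sqcup T]$-linear. So are the maps $d_{S,T}$, because Lie elements are primitive.

For a total order $\omega$ on $A$, let $w_\omega\in W[A]$ be the sum, over all $X\in\Pi[A]$, of the word formed by the blocks of $X$ in the standard order. Then
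\begin{equation}
d_{S,T}(w_\omega)=w_{\omega|S}\otimes w_{\omega|T}.\label{eqw}
\end{equation}
The next lemma is the multilinear Poincar\'e-Birkhoff-Witt theorem.

\begin{lemma}\label{pbw}
$W[A]$ is a free right $I_\lie[A]$-module with basis $w_\omega$.
\end{lemma}

\begin{proof}
Fix $Y\in\Pi[A]$ with $n$ blocks. The map $u\mapsto w_\omega u$ sends $\bigoplus_{X\geq Y}\lie(X,Y)$ to the span of the $n!$ words whose letters are the blocks of $Y$. It is onto: using $ab=ba+[a,b]$, a product of Lie monomials can be put in the standard order, up to products with fewer factors. If $Z$ has $r$ blocks, $\lie(Z)$ is spanned by the $(r-1)!$ left-normed brackets with a prescribed first letter. So the source has dimension at most $\sum_{X\geq Y}\prod_{B\in X}(\sharp Y_{|B}-1)!$. This is $n!$, as one sees by sorting the permutations of $Y$ according to their cycles.
\end{proof}

Let now $(\calO,\beta)$ be a partitioned operad with a bracket, and $I=I_\calO$. We put
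\begin{align*}
M[A]&=W[A]\otimes_{I_\lie[A]}I[A],&\calH_\calO[A]&=\Endo_{I[A]}(M[A]).
\end{align*}
These are species, defined without any choice. For each $\omega$, $M[A]$ is free with basis $w_\omega$. In these \emph{coordinates}, $M[A]$ and the algebra $\calH_\calO[A]$ are both identified with $I[A]$. We use this to define their topologies, which do not depend on $\omega$.

The modules $(W[S]\otimes W[T])\otimes_{I_\lie[A]}I[A]$ and $M[S]\otimes M[T]$ coincide, as both are $p_{S,T}I[A]$ in coordinates. So $\mu_{S,T}$ and $d_{S,T}$ extend to $I[A]$-linear maps between $M[S]\otimes M[T]$ and $M[A]$. They make $M$ a connected cocommutative twisted bialgebra: the axioms are identities between $I[A]$-linear maps, and they hold on tensors of words, which generate the modules involved.

\begin{prop}\label{propH}
For any $z\in\calH_\calO[S\sqcup T]$, there is a unique $D_{S,T}(z)\in\calH_\calO[S]\otimes\calH_\calO[T]$ such that $D_{S,T}(z)\circ d_{S,T}=d_{S,T}\circ z$. With the products
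\begin{align*}
x*y&=\mu_{S,T}\circ(x\otimes y)\circ d_{S,T},&z\star z'&=z\circ z',
\end{align*}
$\calH_\calO$ is a connected dual double bialgebra, functorial in $(\calO,\beta)$. In coordinates, $\star$ is the product of $I[A]$ and $D_{S,T}$ is the left multiplication by $p_{S,T}$.
\end{prop}

\begin{proof}
In coordinates, $\calH_\calO[S]\otimes\calH_\calO[T]$ and $\Endo_{I[A]}(M[S]\otimes M[T])$ are both $p_{S,T}I[A]$. By (\ref{eqw}), $d_{S,T}$ is the left multiplication by $p_{S,T}$. It is surjective, which gives the uniqueness of $D_{S,T}(z)$, and (\ref{eqp}) gives its existence and its value. By uniqueness, $D$ is natural, coassociative and counitary, and (H2) holds.

The product $*$ is a convolution product, so it is associative and unitary. Axiom (H3) reads $\mu\circ(x\otimes y)\circ d\circ z=\mu\circ(x\otimes y)\circ D(z)\circ d$. Finally, let $S\sqcup T=S'\sqcup T'$, and let $\tau$ exchange the two middle factors of a fourfold tensor product. As $d$ is cocommutative, $\tau\circ(d\otimes d)\circ d_{S,T}=(d\otimes d)\circ d_{S',T'}$. Therefore
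\begin{align*}
d_{S',T'}\circ(x*y)&=(\mu\otimes\mu)\circ\tau\circ(d\otimes d)\circ(x\otimes y)\circ d_{S,T}\\
&=(\mu\otimes\mu)\circ\tau\circ(D(x)\otimes D(y))\circ\tau^{-1}\circ(d\otimes d)\circ d_{S',T'}\\
&=(D(x)*D(y))\circ d_{S',T'},
\end{align*}
which completes (H1). A morphism $\calO\longrightarrow\calO'$ preserving the brackets acts by extension of scalars from $I_\calO$ to $I_{\calO'}$. This preserves $\mu$ and $d$, hence the whole structure.
\end{proof}

\section{Structure of connected double twisted bialgebras}

In this section, $\calH$ is a connected dual double bialgebra.

\subsection{Primitive elements and idempotents}

For $A\neq\emptyset$, let $\g[A]$ be the intersection of the kernels of the maps $D_{S,T}$, with $S\sqcup T=A$ and $S,T\neq\emptyset$. By (H2), it is a closed ideal of $(\calH[A],\star)$. For $X\in\Pi[A]$ we put
\begin{align*}
\g(X)&=\bigotimes_{B\in X}\g[B],&G[A]&=\bigoplus_{X\in\Pi[A]}\g(X).
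\end{align*}
These are right $\calH[A]$-modules through the maps $D_X$. If $Y=\{C_1,\ldots,C_l\}$ and $z_j\in\g[C_j]$, then (H1) gives
\begin{equation}
D_{S,T}(z_1*\cdots*z_l)=\begin{cases}
\displaystyle\Big(\prod_{C_j\subseteq S}^*z_j\Big)\otimes\Big(\prod_{C_j\subseteq T}^*z_j\Big)&\mbox{if }Y\leq\{S,T\},\\
0&\mbox{otherwise}.
\end{cases}\label{eqprim}
\end{equation}
Fix a total order $\omega$ on $A$. Let $\pi_X:\g(X)\longrightarrow\calH[A]$ be the product $*$ of the factors in the standard order, and similarly for partitions of subsets of $A$. For nonempty $B\subseteq A$, we define $e_B\in\calH[B]$ recursively by
\begin{align}
\sum_{X\in\Pi[B]}e_X&=1_B,&e_X&=e_{B_1}*\cdots*e_{B_k},\label{eqe}
\end{align}
where $B_1,\ldots,B_k$ are the blocks of $X$ in the standard order.

\begin{lemma}\label{idem}
Each $e_B$ belongs to $\g[B]$. The elements $e_X$, $X\in\Pi[A]$, are orthogonal idempotents for $\star$, and $\pi_X$ is an isomorphism of right modules from $\g(X)$ to $e_X\star\calH[A]$. Consequently, $\pi_\omega=\sum_X\pi_X$ is an isomorphism of right modules from $G[A]$ to $\calH[A]$.
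\end{lemma}

\begin{proof}
\textit{First step}. Assume that $e_C$ is primitive for all $C\subsetneq B$, and let $B=S\sqcup T$ with $S,T\neq\emptyset$. By (\ref{eqprim}) and (\ref{eqe}),
\[\sum_{X\neq\{B\}}D_{S,T}(e_X)=1_S\otimes1_T=D_{S,T}(1_B).\]
So $D_{S,T}(e_B)=0$.\\

\textit{Second step}. We prove by induction on $\sharp A$ that $e_X\star z=\delta_{X,Y}z$ for any $z=\pi_Y(\bigotimes_Cz_C)$. Assume first that $X$ has at least two blocks. By (H3), $e_X\star z$ is the product, in the standard order, of the factors of $(\bigotimes_Be_B)\star D_X(z)$. By (\ref{eqprim}), $D_X(z)=0$ unless $Y\leq X$, in which case its factor of index $B$ is $\pi_{Y_{|B}}(\bigotimes_{C\subseteq B}z_C)$. The induction hypothesis applies to each $B$ and gives the claim. The case $X=\{A\}$ follows by subtraction from $1_A\star z=z$.\\

\textit{Last step}. By the second step, the $e_X$ are orthogonal idempotents and the image of $\pi_X$ lies in $e_X\star\calH[A]$. Conversely, $e_X\star z=\pi_X((\bigotimes_Be_B)\star D_X(z))$ for any $z$, as the $\g[B]$ are ideals. The map $\pi_X$ is $\calH[A]$-linear by (H3), and injective because $D_X\circ\pi_X=\id$.
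\end{proof}

\subsection{The operad of a double twisted bialgebra}

\begin{defi}
For $X\in\Pi[A]$, we put $\calO_\calH(X)=\Hom_{\calH[A]}(\g(X),\g[A])$, with the topology of pointwise convergence.
\end{defi}

This does not involve $\omega$. By Lemma \ref{idem}, $\calO_\calH(X)$ is isomorphic to $e_A\star\calH[A]\star e_X$. So it is linearly compact, and its elements are continuous maps.

\begin{prop}\label{propO}
With the composition of multilinear maps, $\calO_\calH$ is a partitioned operad, whose incidence algebra is $\Endo_{\calH[A]}(G[A])$. It has a bracket, given by $\beta_{S,T}(x\otimes y)=x*y-y*x$. This construction is functorial in $\calH$.
\end{prop}

\begin{proof}
By Lemma \ref{idem}, the evaluation at $\bigotimes_{C\in Y}e_C$ identifies $\Hom_{\calH[A]}(\g(Y),\g(X))$ with $\g(X)\star D_X(e_Y)$. By (\ref{eqprim}), this is zero unless $Y\leq X$, and it is then $\bigotimes_{B\in X}\g[B]\star e_{Y_{|B}}$. So, for $Y\leq X$, the tensor product of maps is a bijection
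\[\calO_\calH(X,Y)\longrightarrow\Hom_{\calH[A]}(\g(Y),\g(X)).\]
This gives the first assertion. The composition is continuous, since $\pi_\omega$ turns it into $\star$. The commutator of primitive elements is primitive by (\ref{eqprim}), and it is $\calH[A]$-linear by (H3) and the cocommutativity of $D$. So it is a bracket.

A morphism $h:\calH\longrightarrow\calH'$ preserves the elements $e_B$, by (\ref{eqe}). Hence, for $f\in\calO_\calH(X)$, there is a unique $f'\in\calO_{\calH'}(X)$ with $f'\circ h^{\otimes X}=h\circ f$: it corresponds to $h(f(\bigotimes_Be_B))\in e_A\star\calH'[A]\star e_X$. By uniqueness, $f\mapsto f'$ respects bijections, units, compositions and brackets.
\end{proof}

\subsection{The equivalence}

\begin{theo}\label{main}
The functors $\calH\mapsto\calO_\calH$ and $\calO\mapsto\calH_\calO$ are quasi-inverse. Hence, over any field, the category of connected double twisted bialgebras is anti-equivalent to the category of partitioned operads with a bracket.
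\end{theo}

\begin{proof}
\textit{First step}. We start from $\calH$ and put $\calO=\calO_\calH$, so that $I[A]=\Endo_{\calH[A]}(G[A])$. Let
\[M'[A]=\Hom_{\calH[A]}(G[A],\calH[A]).\]
This is a right $I[A]$-module by composition. As $\pi_\omega$ is an isomorphism, $M'[A]$ is free with basis $\pi_\omega$, and the left multiplication identifies $\calH[A]$ with $\Endo_{I[A]}(M'[A])$.

We send a word $t_{B_1}\ldots t_{B_k}$ to the element of $M'[A]$ which is $x_1\otimes\cdots\otimes x_k\mapsto x_1*\cdots*x_k$ on $\g[B_1]\otimes\cdots\otimes\g[B_k]$ and zero on the other summands of $G[A]$. As $\beta$ is the commutator, this map is $I_\lie[A]$-linear, so it extends to an $I[A]$-linear map $j:M[A]\longrightarrow M'[A]$, natural in $A$. As $j(w_\omega)=\pi_\omega$, it is bijective. We obtain a natural isomorphism of algebras $\lambda:\calH[A]\longrightarrow\calH_\calO[A]$, defined by
\[j(\lambda(z)(u))=z\star j(u).\]

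\textit{Second step}. Let us prove that $\lambda$ preserves $D$ and $*$. For $A=S\sqcup T$, the idempotent $p=p_{S,T}$ is the projection of $G[A]$ onto its summand $G[S]\otimes G[T]$. The formula $j_2(u\otimes v)=(j(u)\otimes j(v))\circ p$ defines a map from $M[S]\otimes M[T]$ to $\Hom_{\calH[A]}(G[A],\calH[S]\otimes\calH[T])$. It is $I[A]$-linear by (\ref{eqp}). It is injective, as in coordinates it sends $a\in pI[A]$ to $(\pi_{\omega|S}\otimes\pi_{\omega|T})\circ a$. Moreover,
\begin{align}
j(\mu_{S,T}(v))&=*\circ j_2(v),&D_{S,T}\circ j(u)&=j_2(d_{S,T}(u)).\label{eqj}
\end{align}
Indeed, all the terms are $I[A]$-linear in $u$ or $v$; on words, the first identity is the definition of $j$ and the second one is (\ref{eqprim}). Using (\ref{eqj}) with (H2), then with (H3), we find
\begin{align*}
j_2\big(d(\lambda(z)(u))\big)&=D(z)\star j_2(d(u))=j_2\big((\lambda\otimes\lambda)(D(z))(d(u))\big),\\
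j\big(\lambda(x*y)(u)\big)&=*\circ\big((x\otimes y)\star j_2(d(u))\big)=j\big(\mu\circ(\lambda(x)\otimes\lambda(y))\circ d(u)\big).
\end{align*}
So $\lambda$ is an isomorphism of dual double bialgebras. In coordinates, it sends $z$ to the matrix $(e_X\star z\star e_Y)_{X,Y}$. Hence it is continuous and natural in $\calH$.\\

\textit{Third step}. We now start from $(\calO,\beta)$ and put $\calH=\calH_\calO$. An element of $I[A]$ is annihilated on the left by all the $p_{S,T}$, with $S,T\neq\emptyset$, if and only if it belongs to $i_AI[A]$. As $w_\omega i_A=t_A$, the map $a\mapsto t_Aa$ identifies $i_AI[A]$ with the space of primitive elements of $M[A]$. An element $z\in\calH[A]$ is primitive if and only if its values are primitive. Writing $z(u)=t_A\bar z(u)$, we obtain
\[\g[A]\simeq\Hom_{I[A]}(M[A],i_AI[A]).\]
More generally, $\bigotimes_{B\in X}i_BI[B]=i_XI[A]$, and we consider the map
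\[\left\{\begin{array}{rcl}
\g(X)&\longrightarrow&\Hom_{I[A]}(M[A],i_XI[A])\\
\bigotimes_Bz_B&\longmapsto&\big(\bigotimes_B\bar z_B\big)\circ d_X.
\end{array}\right.\]
It is natural in $(A,X)$, and it is $\calH[A]$-linear by definition of $D$. In coordinates it is the identity of $i_XI[A]$, so it is bijective. Hence the $\calH[A]$-linear maps from $\g(Y)$ to $\g(X)$ are exactly the left multiplications by the elements of $i_XI[A]i_Y=\calO(X,Y)$. Left multiplications are compatible with tensor products and compositions. We obtain an isomorphism of partitioned operads from $\calO$ to $\calO_\calH$, natural in $\calO$.\\

\textit{Last step}. Let $x\in\g[S]$, $y\in\g[T]$, $u\in M[A]$ and $a=(\bar x\otimes\bar y)(d_{S,T}(u))$. As $d$ is cocommutative,
\[(x*y-y*x)(u)=(t_St_T-t_Tt_S)a=t_A\beta_{S,T}\,a.\]
So this isomorphism preserves the brackets.
\end{proof}

\section{Applications}

\subsection{Universal properties}

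We denote by $\calP_\calO$ the double twisted bialgebra whose dual is $\calH_\calO$.

\begin{cor}\label{universal}
Let $\calP$ be a connected double twisted bialgebra and $\calH=\calP^*$.
\begin{enumerate}
\item Let $\calO$ be an ordinary operad with finite-dimensional components and a morphism $\lie\longrightarrow\calO$. The double morphisms from $\calP$ to $\calP_\calO$ are in bijection with the twisted $\calO$-algebra structures on $\g$ which extend its Lie bracket and whose operations are $\calH$-linear.
\item $\calP_\lie$ is isomorphic to $\calcomp$. In particular, there is exactly one double morphism from $\calP$ to $\calcomp$.
\item The coproduct $\Delta$ is cocommutative if and only if the bracket of $\calO_\calH$ is zero. So connected cocommutative double twisted bialgebras are equivalent to partitioned cooperads.
\end{enumerate}
\end{cor}

\begin{proof}
1. Such a structure, with operations of positive arity, is a morphism $\calO\longrightarrow\calO_\calH$ preserving the brackets. We conclude by Theorem \ref{main}.

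2. By Theorem \ref{main}, $\calH_\lie$ is initial, so it has a morphism to $\calcomp^*$. The basis of $\calcomp^*$ dual to set compositions consists of the products $1_{A_1}*\cdots*1_{A_k}$, so this morphism is onto. It is bijective, as $\dim\calH_\lie[A]=\dim W[A]=\sharp\comp[A]$ by Lemma \ref{pbw}.

3. By Lemma \ref{idem}, $\g$ generates $(\calH,*)$. So $*$ is commutative if and only if $\g$ is abelian.
\end{proof}

\subsection{Contraction and extraction}

\begin{cor}\label{normal}
Let $\calP$ be a connected double twisted bialgebra and let $\calC$ be the cooperad predual to its operad. Assume that $\K$ has characteristic zero, or that $\Delta$ is cocommutative. Then $(\calP,m,\delta)$ is isomorphic to the free commutative twisted algebra on the spaces $\calC(Y)$, with the multiplicative coproduct defined on $c\in\calC(Y)$ by
\[\delta(c)=\sum_{X\geq Y}c_X\otimes\prod_{B\in X}c_B,\]
where $c_X\otimes\bigotimes_Bc_B\in\calC(X)\otimes\bigotimes_B\calC(Y_{|B})$ is the cocomposition of $c$.
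\end{cor}

\begin{proof}
The dual of this structure is $I_\calO$, with its product and the maps $a\mapsto p_{S,T}a$. By the proof of Proposition \ref{propH}, it is enough to find a basis $w_A$ of the $I[A]$-module $M[A]$, natural in $A$, such that $d_{S,T}(w_A)=w_S\otimes w_T$.

If $\beta=0$, the letters commute in $M$, so $w_\omega$ does not depend on $\omega$ and is suitable. In characteristic zero, we take
\[w_A=\sum_{(B_1,\ldots,B_k)\in\comp[A]}\frac1{k!}\,t_{B_1}\ldots t_{B_k}.\]
Two words of lengths $k$ and $l$ have $\binom{k+l}{k}$ shuffles, so $d_{S,T}(w_A)=w_S\otimes w_T$. Reordering as in Lemma \ref{pbw} gives $w_A=w_\omega(1+a)$, with $a\in\bigoplus_{Y<X}\lie(X,Y)$. As $a$ is nilpotent, $w_A$ is a basis.
\end{proof}

\begin{remark}
In characteristic $p$, this fails for $\calcomp$, although Theorem \ref{main} holds. Let $\sharp A=p$ and let $X$ be the partition into singletons. In any $I_\calO[A]$, the element $v=i_X$ is invariant under the permutations of $A$, satisfies $D_X(v)=1$, and satisfies $v\star z=v$ whenever $D_X(z)=1$. Suppose that $\calcomp^*[A]$ contains such a $v$. Taking for $z$ a composition into singletons, we see by (H3) that $v$ is a combination of the $p!$ compositions into singletons. Its coefficients are equal, so $D_X(v)=0$, a contradiction.
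\end{remark}

\subsection{The examples of graphs, finite topologies and forests}

The operad $\calO_\calH$ depends only on $\star$ and $D$. If these are already presented as those of some $I_\calO$, then $\g(X)=i_XI_\calO[A]$. So $\calO_\calH=\calO$, and $\beta_{S,T}=i_S*i_T-i_T*i_S$.

\begin{example}\begin{enumerate}
\item The space $\calgr[A]$ is spanned by the graphs whose vertices form a partition $Y$ of $A$. For such a graph, $\delta(\Gamma)=\sum\Gamma/X\otimes\prod_{B\in X}\Gamma_{|B}$, the sum being over the $X\geq Y$ whose blocks induce connected subgraphs \cite{F19}. So $\calO(Y)$ has a basis indexed by the connected graphs on $Y$, the composition is dual to the contraction, and $\beta=0$.
\item In the same way, the operad of $\caltop$ has a basis indexed by the connected partial orders on $Y$. The form $i_S*i_T$ is $1$ on the chain $S<T$ and on the antichain $\{S,T\}$, and $0$ elsewhere. So $\beta_{S,T}=(S<T)-(T<S)$.
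\item The finite topologies whose Hasse graph is a rooted forest span a double twisted subbialgebra of $\caltop$. Its operad is the operad of rooted trees, which is the pre-Lie operad \cite{CL}. By Corollary \ref{universal}, the double morphisms from $\calP$ to rooted forests are in bijection with the $\calH$-linear twisted pre-Lie products on $\g$ whose commutator is the bracket of $\g$.
\end{enumerate}\end{example}

\section{Double twisted Hopf algebras}

\subsection{Operads over a double Hopf algebra}

\begin{notation}
Let $R$ be a commutative double bialgebra, and let $\kk$ range over the commutative $\K$-algebras.
\begin{itemize}
\item $N(\kk)$ is the set of algebra morphisms from $R$ to $\kk$. It is a monoid for $*$, of unit $\varepsilon$, and a monoid for $\star$, whose unit we denote by $\iota$. By (H3), $n\mapsto n\star l$ is an endomorphism of $(N(\kk),*)$. If $R$ is a Hopf algebra, $(N(\kk),*)$ is a group, and $n^{-1}$ is the inverse in this group.
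\item If $V=U^*$, we put $V(\kk)=\Hom_\K(U,\kk)$. Continuous multilinear maps extend to these spaces. By an endomorphism of $V(\kk)$, we mean the transpose of a $\kk$-linear endomorphism of $U\otimes\kk$.
\item By Yoneda's lemma, $U\otimes R$ is the space of functions $V(\kk)\times N(\kk)\longrightarrow\kk$ which are natural in $\kk$ and $\kk$-linear in the first variable. The same holds with any number of variables of each kind. We use this to define and to compare linear maps.
\end{itemize}
\end{notation}

A double Hopf algebra is always commutative \cite{F22}; the argument is recalled in the proof of Theorem \ref{hopf}.

\begin{defi}
Let $R$ be a double Hopf algebra. An $R$-operad is a partitioned operad with a bracket $(\calO,\beta)$, together with the following data, natural in $\kk$:
\begin{enumerate}
\item a right action $o\mapsto o^l$ of the monoid $(N(\kk),\star)$ on $\calO(\kk)$, by operad endomorphisms which fix $\beta$;
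\item morphisms of monoids $\alpha_A:(N(\kk),*)\longrightarrow\calO(\{A\})(\kk)$, natural in $A$, such that
\begin{align*}
\alpha_{S\sqcup T}(n)\beta_{S,T}&=\beta_{S,T}(\alpha_S(n)\otimes\alpha_T(n)),&\alpha_A(n)^l&=\alpha_A(n\star l).
\end{align*}
\end{enumerate}
\end{defi}

\begin{lemma}\label{translate}
Let $\calH=\calH_\calO$. The structures of $R$-operad on $(\calO,\beta)$ correspond bijectively to the following data, natural in $\kk$:
\begin{enumerate}
\item a right action $x\mapsto x^l$ of $(N(\kk),\star)$ on $\calH(\kk)$ by endomorphisms of dual double bialgebras;
\item morphisms of monoids $a_A:(N(\kk),*)\longrightarrow(\calH[A](\kk),\star)$, natural in $A$, such that $a(n)^l=a(n\star l)$ and the left multiplication by $a(n)$ is an endomorphism of the twisted bialgebra $(\calH(\kk),*,D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In coordinates, the two functors of Theorem \ref{main} and the two isomorphisms of its proof only use finite direct sums, tensor products and images of idempotents. So they commute with the extension of scalars to $\kk$, and the endomorphisms of $\calH(\kk)$ correspond to those of $(\calO(\kk),\beta)$. This matches the first items.

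Given $a=a(n)$, the left multiplication by $a$ restricts to $\calH$-linear endomorphisms $\alpha_A$ of the spaces $\g[A]$, which preserve the commutator. They determine $a$, because $\g$ generates $(\calH,*)$ and $a_A=a_A\star1_A$.

Conversely, given $\alpha=\alpha(n)$, the element $\tilde\alpha=\sum_X\bigotimes_{B\in X}\alpha_B$ of $I[A](\kk)$ commutes with the image of $I_\lie[A]$. So $w\otimes c\mapsto w\otimes\tilde\alpha c$ is a well-defined endomorphism $a_A$ of the module $M[A](\kk)$. It commutes with $\mu$ and $d$, so the left multiplication by $a$ preserves $*$ and $D$. On $\g[A]$ it induces $\alpha_A$. This bijection respects products and commutes with endomorphisms of $\calO$, which matches the second items.
\end{proof}

\subsection{The classification}

\begin{theo}\label{hopf}
Let $R$ be a double Hopf algebra. The category of double twisted bialgebras $\calP$ with $\calP[\emptyset]=R$, the morphisms being the identity on $R$, is anti-equivalent to the category of $R$-operads. The object attached to $\calO$ is the twisted algebra $A\mapsto\calP_\calO[A]\otimes R$, with the coproducts dual to (\ref{eqs1}) and (\ref{eqs2}) below.
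\end{theo}

\begin{proof}
\textit{First step}. We prove that $\calP$ is commutative, by the argument of \cite{F22}. For a species morphism $f:\calP\longrightarrow\com$, let $\Theta(f)=(f\otimes\id)\circ\delta$. By the cointeraction, $\Theta$ preserves the convolution $*$ and its unit, and $\Theta(\varepsilon')=\id$. The character $\varepsilon'$ is invertible for $*$, because its component on $\emptyset$ is, and its inverse is a character. So $\Theta(\varepsilon'^{-1})$ is an antipode of $\calP$, and it is an algebra morphism. Its square is then its convolution inverse, that is $\id$. As an antipode reverses products, $m$ is commutative.\\

\textit{Second step}. Let $\overline\calP=\calP/\ker(\varepsilon)\calP$, a connected twisted bialgebra, and let $\calH$ and $\overline\calH$ be the duals of $\calP$ and $\overline\calP$. With $m_{A,\emptyset}$ and $\Delta_{A,\emptyset}$, $\calP[A]$ is a Hopf module over $R$. By the fundamental theorem of Hopf modules \cite[Theorem 4.1.1]{Sweedler}, the map $\calP[A]\longrightarrow\overline\calP[A]\otimes R$ induced by $\Delta_{A,\emptyset}$ is bijective. So the structure of $\calP$ is determined by the values of $*$, $\star$ and $D$ on the elements $x*n$, with $x\in\overline\calH[A](\kk)$ and $n\in N(\kk)$. We have
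\begin{equation}
D_{S,T}(x*n)=(x_S*n)\otimes(x_T*n).\label{eqs0}
\end{equation}

\textit{Third step}. For $l\in N(\kk)$, let $\calH_l[A]$ be the set of $z\in\calH[A](\kk)$ with $D_{\emptyset,A}(z)=l\otimes z$. Then $\calH_\varepsilon=\overline\calH(\kk)$, $l\in\calH_l[\emptyset]$ and $1_A\in\calH_\iota[A]$. By (H1) and (H2), $\calH_n*\calH_l\subseteq\calH_{n*l}$ and $\calH_n\star\calH_l\subseteq\calH_{n\star l}$. By (H3) and the first step, for $z\in\calH_l[A]$ and any $x\in\calH[A](\kk)$,
\begin{equation}
(n*x*n')\star z=(n\star l)*(x\star z)*(n'\star l).\label{eqkey}
\end{equation}
For $x,z\in\overline\calH[A](\kk)$, we define the following elements of $\overline\calH[A](\kk)$:
\begin{align*}
u&=1_A*\iota^{-1},&x\diamond z&=x\star(z*\iota),&x^l&=x\star(u*l),&a(n)&=n*u*n^{-1}.
\end{align*}
As $\iota^{-1}\star l=l^{-1}$, (\ref{eqkey}) gives $u\star(z*l)=z$. Using (\ref{eqkey}) again, $z*l=(u*l)\star(z*\iota)$ and $a(n)\diamond z=n*z*n^{-1}$. Therefore
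\begin{align}
(x*n)*(y*n')&=\big(x*(a(n)\diamond y)\big)*(n*n'),\label{eqs1}\\
(x*n)\star(z*l)&=(x^l\diamond z)*(n\star l).\label{eqs2}
\end{align}
We also have $u\diamond z=z$, $x\diamond u=x^\iota=x$ and $u^l=u$. The associativity of $\star$, applied to $(x,z*\iota,z'*\iota)$, $(x,z*\iota,u*l)$ and $(x,u*l,u*l')$, gives
\begin{align}
(x\diamond z)\diamond z'&=x\diamond(z\diamond z'),&(x\diamond z)^l&=x^l\diamond z^l,&(x^l)^{l'}&=x^{l\star l'}.\label{eqs3}
\end{align}
As $D(u)=u\otimes u$, it follows from (\ref{eqs0}), (H2) and (H3) that $(\overline\calH,*,D,\diamond)$ is a connected dual double bialgebra, and that each $x\mapsto x^l$ is an endomorphism of it. The left multiplication by $a(n)$ is the conjugation by $n$. So it preserves $*$ and $D$, and $a(n)\diamond a(n')=a(n*n')$. Finally $a(n)^l=a(n\star l)$, by (\ref{eqkey}). These are the data of Lemma \ref{translate} for $\overline\calH$. By Theorem \ref{main}, they form an $R$-operad.\\

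\textit{Last step}. Conversely, given these data on $\overline\calH=\calH_\calO$, we read $x*n$ as the pair $(x,n)$. Then (\ref{eqs0}), (\ref{eqs1}) and (\ref{eqs2}) define a product and two coproducts on $A\mapsto\calP_\calO[A]\otimes R$. Formula (\ref{eqs1}) is the semidirect product for an action by bialgebra automorphisms, which gives (H1). By (\ref{eqs3}), $\star$ is associative with unit $(u,\iota)$. As $\diamond$ and $x\mapsto x^l$ are compatible with $D$, (H2) holds. For $(x,n)$, $(y,n')$ and $(z,l)$, both sides of (H3) are equal to
\[\Big((x^l\diamond z_S)*\big(a(n\star l)\diamond y^l\diamond z_T\big),\ (n\star l)*(n'\star l)\Big).\]
The third step, applied to this object, returns the given data. With the second step, the two constructions are inverse to each other. By the same formulas, the morphisms which are the identity on $R$ correspond to the morphisms of connected dual double bialgebras which commute with $x\mapsto x^l$ and preserve the $a(n)$.
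\end{proof}

\begin{remark}
The antipode is needed. Let $\calH[A]=\K1_A$ for $A\neq\emptyset$ and $\calH[\emptyset]=\K\varepsilon\oplus\K1_\emptyset$. Put $1_S*1_T=1_{S\sqcup T}$ and $D_{S,T}(1_{S\sqcup T})=1_S\otimes1_T$ for all $S$ and $T$. This is a dual double bialgebra, with $\dim\calP[\emptyset]=2$ and $\dim\calP[A]=1$ for $A\neq\emptyset$. So $\calP[A]$ is not free over $\calP[\emptyset]$.
\end{remark}

\section{The terminal double twisted bialgebra}

If $\calP$ has a double morphism to $\calcomp$, then $\varepsilon=\varepsilon'$ on $\calP[\emptyset]$. So $x=(\varepsilon\otimes\id)\circ\delta(x)=\varepsilon(x)1_\calP$ for all $x\in\calP[\emptyset]$, and $\calP$ is connected. To treat arbitrary objects, we must therefore enlarge $\calcomp$.

\subsection{Set compositions with coefficients}\label{sectcomp}

Let $R$ be any commutative double bialgebra. Let $\Sigma_\kk[A]$ be the set of formal products
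\[u=n_0*(A_1)*n_1*\cdots*(A_r)*n_r,\qquad(A_1,\ldots,A_r)\in\comp[A],\quad n_j\in N(\kk).\]
They are multiplied by concatenation, adjacent elements of $N(\kk)$ being multiplied with $*$. We put $(\emptyset)=\iota\in N(\kk)=\Sigma_\kk[\emptyset]$, and we call \emph{generators} the elements $n$ and $(B)$. We define two more operations.
\begin{itemize}
\item The restriction $u_{|S}$ is obtained by replacing each $(A_j)$ by $(A_j\cap S)$.
\item For $u$ as above and $v\in\Sigma_\kk[A]$, with $l=v_{|\emptyset}\in N(\kk)$, we put
\[u\star v=(n_0\star l)*v_{|A_1}*(n_1\star l)*\cdots*v_{|A_r}*(n_r\star l).\]
\end{itemize}

\begin{lemma}\label{tits}
The restriction is transitive and preserves $*$ and $\star$. The product $\star$ is associative, with unit $(A)$. For $u\in\Sigma_\kk[S]$, $u'\in\Sigma_\kk[T]$ and $v\in\Sigma_\kk[S\sqcup T]$,
\begin{equation}
(u*u')\star v=(u\star v_{|S})*(u'\star v_{|T}).\label{eqdist}
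\end{equation}
\end{lemma}

\begin{proof}
The transitivity, the compatibility with $*$ and the unit property follow from the definitions. Identity (\ref{eqdist}) holds because $n\mapsto n\star l$ preserves $*$. Consider the identities
\begin{align*}
(u\star v)_{|S}&=u_{|S}\star v_{|S},&(u\star v)\star w&=u\star(v\star w).
\end{align*}
They hold when $u$ is a generator: for $u=(A)$ it is a unit, and for $u=n$ they take place in $N(\kk)$. By (\ref{eqdist}), the set of $u$ for which the first one holds is stable under $*$, so it always holds. The same argument, using the first identity, gives the second one.
\end{proof}

We put $\calcomp_R[A]=\bigoplus_{(A_1,\ldots,A_r)\in\comp[A]}R^{\otimes(r+1)}$. By Yoneda's lemma, this is the space of functions $\Sigma_\kk[A]\longrightarrow\kk$ which are natural in $\kk$, and tensor products of such spaces are the spaces of natural functions of several variables. So the following formulas make sense:
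\begin{align*}
m_{S,T}(f\otimes g)(u)&=f(u_{|S})g(u_{|T}),&\Delta_{S,T}(f)(u,u')&=f(u*u'),&\delta_A(f)(u,v)&=f(u\star v).
\end{align*}
The counits $\varepsilon$ and $\varepsilon'_A$ are the evaluations at $\varepsilon\in N(\kk)$ and at $(A)$. Lemma \ref{tits}, with the associativity of $*$ and the relation $\varepsilon\star l=\varepsilon$, says exactly that $\calcomp_R$ is a double twisted bialgebra. Its component on $\emptyset$ is $R$. For $R=\K$, $N(\kk)$ has one element and $\calcomp_\K=\calcomp$.

\begin{example}
For $R=\K[X]$, $N(\kk)$ is the ring $\kk$, with $*$ its sum and $\star$ its product. Putting $l=l_0+1+l_1$,
\[\big(n_0*(A)*n_1\big)\star\big(l_0*(A)*l_1\big)=(n_0l+l_0)*(A)*(l_1+n_1l).\]
\end{example}

\begin{theo}\label{adjoint}
Let $\calP$ be any double twisted bialgebra and $\psi:\calP[\emptyset]\longrightarrow R$ a morphism of double bialgebras. There is a unique double morphism $\phi:\calP\longrightarrow\calcomp_R$ which extends $\psi$. Its component of index $(A_1,\ldots,A_r)$ is
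\[(\psi\otimes\varepsilon'\otimes\psi\otimes\cdots\otimes\varepsilon'\otimes\psi)\circ\Delta_{\emptyset,A_1,\emptyset,\ldots,A_r,\emptyset}.\]
\end{theo}

\begin{proof}
Let $\calH=\calP^*$. For $u\in\Sigma_\kk[A]$ as above, we put
\[\langle u\rangle=(n_0\circ\psi)*1_{A_1}*(n_1\circ\psi)*\cdots*1_{A_r}*(n_r\circ\psi)\in\calH[A](\kk).\]
The announced formula reads $\phi(x)(u)=\langle u\rangle(x)$.\\

\textit{Uniqueness}. If $\phi$ extends $\psi$ and preserves $\varepsilon'$, this formula holds for the generators. If $\phi$ preserves $\Delta$, it then holds for their products.\\

\textit{Existence}. As $\psi$ is a double morphism, $\langle u*u'\rangle=\langle u\rangle*\langle u'\rangle$, and $\langle(B)\rangle=1_B$ for all $B$, including $B=\emptyset$. We claim that
\begin{align*}
D_{S,T}\langle u\rangle&=\langle u_{|S}\rangle\otimes\langle u_{|T}\rangle,&\langle u\star v\rangle&=\langle u\rangle\star\langle v\rangle.
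\end{align*}
Both identities hold when $u$ is a generator. The first one extends to products by (H1). The second one then extends to products by (H3) and (\ref{eqdist}). So $\phi$ preserves $\Delta$, $\varepsilon'$, $m$ and $\delta$. It preserves the unit and $\varepsilon$ because $\psi$ does.
\end{proof}

\subsection{The terminal property}

Let $\bfE\subseteq\K^\N$ be the algebra spanned by the sequences $n\mapsto n^jc(n)$, with $j\geq0$ and $c$ eventually periodic. Let $\bfE_0$ be the subalgebra obtained with periodic sequences $c$. An eventually periodic sequence factors through a finite quotient of the semiring $\N$. So the formulas
\begin{align*}
\Delta(f)(n,l)&=f(n+l),&\delta(f)(n,l)&=f(nl),&\varepsilon(f)&=f(0),&\varepsilon'(f)&=f(1)
\end{align*}
make $\bfE$ and $\bfE_0$ double bialgebras. The second one has the antipode $f(n)\mapsto f(-n)$.

Over an algebraically closed field of characteristic zero, the first assertion below is due to Foissy \cite[Theorem 4.5]{F26b}; see also \cite[Theorem 1.8]{F26c}. We give a proof for any field.

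\begin{prop}\label{degreezero}
$\bfE$ is the terminal double bialgebra, and $\bfE_0$ is the terminal double Hopf algebra.
\end{prop}

\begin{proof}
Let $R$ be a double bialgebra. The evaluation at $n$ is the $n$-th convolution power of the counit $\varepsilon'$ of $\bfE$. So a morphism from $R$ to $\bfE$ must send $b$ to $f_b:n\mapsto\varepsilon'^{*n}(b)$. The $\varepsilon'^{*n}$ are characters and $\varepsilon'^{*n}\star\varepsilon'^{*l}=\varepsilon'^{*nl}$ by (H3), so $b\mapsto f_b$ preserves all the operations. It remains to prove that $f_b\in\bfE$.

Let $C$ be a finite-dimensional subcoalgebra of $(R,\Delta)$ containing $b$, and let $V=\{f_c,\ c\in C\}$. The endomorphism $(\id\otimes\varepsilon')\circ\Delta$ of $C$ induces the shift $s$ on $V$. Let $\zeta\neq0$ be an eigenvalue of $s$ in an algebraic closure of $\K$. The sequence $(\zeta^n)$ is a linear combination of sequences $f_c$. Each matrix $(f_c(nl))_{n,l}$ has finite rank, because $\delta(c)$ is a finite sum of tensors. So $(\zeta^{nl})_{n,l}$ has finite rank and, by Vandermonde's determinant, $\zeta$ is a root of unity.

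Hence $V$ is annihilated by $s^a(s^q-1)^r$ for some $a\geq0$ and $q,r\geq1$. In characteristic zero, $f_b$ is then polynomial on each class modulo $q$, for $n\geq a$. In characteristic $p$, $(s^q-1)^{p^r}=s^{qp^r}-1$, so $f_b$ is periodic for $n\geq a$. In both cases $f_b\in\bfE$. If $R$ is a Hopf algebra, $\varepsilon'$ is invertible for $*$, so $s$ is invertible on $V$ and we can take $a=0$.
\end{proof}

\begin{theo}\label{terminal}
Let $\calP$ be any double twisted bialgebra, over any field.
\begin{enumerate}
\item There is a unique double morphism $\phi:\calP\longrightarrow\calcomp_\bfE$.
\item The map $f\mapsto(\phi\otimes f)\circ\delta$ is a bijection from the set $\chara(\calP)$ of characters of $\calP$ to the set of twisted bialgebra morphisms from $\calP$ to $\calcomp_\bfE$. Its inverse is $\chi\mapsto\varepsilon'\circ\chi$.
\end{enumerate}
If $\calP[\emptyset]$ is a Hopf algebra, the same holds with $\bfE_0$ instead of $\bfE$.
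\end{theo}

\begin{proof}
1. This follows from Theorem \ref{adjoint} and Proposition \ref{degreezero}.

2. A character $f$ satisfies $D(f)=f\otimes f$. By (H2) and (H3), the map $z\mapsto z\star f$ is then an endomorphism of the twisted bialgebra $\calP^*$. So $(\phi\otimes f)\circ\delta$ is a twisted bialgebra morphism, and its composition with $\varepsilon'$ is $\varepsilon'\star f=f$.

It remains to see that a twisted bialgebra morphism $\chi$ is determined by $f=\varepsilon'\circ\chi$. An element of $\bfE^{\otimes(r+1)}$ is determined by its values on $\N^{r+1}$. So it is enough to compute $\chi(x)(u)$ when all the $n_j$ are evaluations at integers, that is to say powers of $(\emptyset)$ for $*$. Such a $u$ is a product $(B_1)*\cdots*(B_k)$, where the $B_j$ may be empty, and $\chi(x)(u)=(f_{B_1}*\cdots*f_{B_k})(x)$.

The proof for $\bfE_0$ is the same.
\end{proof}

\end{document}
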